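\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}

\title{A Closed-Form Analysis of Highest-Degree Branching\\ for Feedback Vertex Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iwata and Kobayashi proved that highest-degree branching with degree-based pruning solves \textsc{Feedback Vertex Set} in $O(3.460^k n)$ time.
Their proof uses 28 numerically chosen weights and more than $40{,}000$ inequalities verified by computer.
We analyze the same algorithm with a measure given by one formula.
The proof can be checked by hand, and it gives the slightly better bound $O(3.45^k n)$.
\end{abstract}

\section{Introduction}

In \textsc{Feedback Vertex Set (FVS)}, we are given a graph on $n$ vertices and an integer $k$, and we ask whether deleting at most $k$ vertices can destroy all cycles.
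Among deterministic parameterized algorithms, iterative compression has led to running times of $O^*(3.83^k)$~\cite{CCL} and $O^*(3.619^k)$~\cite{KP}.\footnote{We write $O^*(\cdot)$ for bounds that hold up to a polynomial in the input size. The arXiv version of~\cite{KP} also obtains $O^*(3.592^k)$, with a computer-assisted analysis.}
Randomized algorithms achieve $O^*(3^k)$~\cite{CutCount} and $O^*(2.7^k)$~\cite{LN}.

A particularly simple approach is to branch on a vertex of the highest degree, for which Cao~\cite{Cao} proved an $O^*(8^k)$ bound.
Experiments by Kiljan and Pilipczuk~\cite{Kiljan} found this approach to be fast when combined with the degree-based pruning of Imanishi and Iwata~\cite{solver}.
Iwata and Kobayashi~\cite{IK} then gave two analyses of the combination.
The first can be checked by hand and yields $O^*(4^k)$.
The second yields $O^*(3.460^k)$, which is the best deterministic bound for \textsc{FVS} that we are aware of.
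It uses measure and conquer~\cite{FGK} with a table of 28 weights.
The proof is an induction on the highest degree $D$, in which a program checks the $40{,}920$ configurations of the base case $D=4$ and two further families of inequalities for the inductive step.

We prove their theorem without a computer, for the same algorithm and with arbitrary tie-breaking.

\begin{theorem}\label{thm:main}
Highest-degree branching with degree-based pruning runs in $O^*(c^k)$ time, where $c=(13/7)^2<3.449$.
When it is preceded by the linear-time kernel of~\cite{Iwata}, as in~\cite{IK}, it solves \textsc{FVS} in $O(3.45^k n)$ time.
\end{theorem}

The framework of the proof is due to Iwata and Kobayashi.
Their measure is $k$, minus a degree sum divided by $D$, plus a weight for each undeletable vertex, and the pruning keeps it non-negative.
We make two changes.
First, we divide the weights by $D$ as well.
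A branching of any degree is then bounded by an average of branchings of degree four, so Jensen's inequality replaces the induction.
Second, we take each weight to be the logarithm of a linear function of the degree.
H\"older's inequality then reduces all configurations of degree four to one algebraic calculation and a table with four rows.

\subsection{Organization}
We recall the algorithm in Section~\ref{sec:alg} and define the measure in Section~\ref{sec:analysis}.
Section~\ref{sec:four} treats branchings of degree four, and Section~\ref{sec:general} treats higher degrees and completes the proof.
We rely on two external results, both of which are also used as subroutines in~\cite{IK}: the polynomial-time algorithm for degree three and the kernel.

\section{Algorithm}\label{sec:alg}

The material in this section is from~\cite{IK}.
An instance $(G,F,k)$ consists of a multigraph $G=(V,E)$, a set $F\subseteq V$ inducing a forest, and an integer $k$.
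Vertices outside $F$ are \emph{deletable}, and a \emph{solution} is a set $S$ of at most $k$ deletable vertices such that $G-S$ is a forest.
Loops and double edges count as cycles, and a loop at $v$ contributes two to the degree $d(v)$.
Let $D$ be the largest degree of a deletable vertex, or zero if there is none.
The algorithm starts with $F=\emptyset$ and always executes the first applicable rule of the following list.

\paragraph*{Reduction Rule 1.}
Remove a vertex of degree zero or one.

\paragraph*{Reduction Rule 2.}
Remove a deletable vertex $u$ for which $G[F\cup\{u\}]$ is not a forest, and set $k:=k-1$.

\paragraph*{Reduction Rule 3.}
Replace a vertex of degree two by an edge (possibly a loop) between its neighbors.

\paragraph*{Reduction Rule 4.}
Replace three or more parallel edges by two.

\paragraph*{Reduction Rule 5.}
Remove a deletable vertex $u$ that has a double edge to a vertex $v$ with $d(v)\le 3$, and set $k:=k-1$.

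\paragraph*{Reduction Rule 6.}
When $D\le 3$, decide the instance with the polynomial-time algorithm of~\cite{CCL}.

\paragraph*{Pruning Rule.}
Answer NO when $k<0$ or $\sum_{v\in F}(d(v)-2)>kD$.

\paragraph*{Branching Rule.}
Take any deletable vertex $u$ of degree $D$, and let $U$ be the set of its neighbors in $F$.
Recurse on $(G-u,F,k-1)$ and on $(G',(F\setminus U)\cup\{u'\},k)$, where $G'$ results from contracting $U\cup\{u\}$ to a vertex $u'$, keeping parallel edges.

\bigskip

Every rule keeps $G[F]$ a forest.
Rules 1, 2 and 4 and the branching are clearly correct.
For Rule~3, suppose that a solution $S$ contains the degree-two vertex $u$.
Putting $u$ back into $G-S$ creates at most one cycle.
Since Rule~2 does not apply, such a cycle has another deletable vertex, which can replace $u$ in $S$.
For Rule~5, every solution contains $u$ or $v$, and $u$ lies on all cycles through $v$.

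For Rule~6, Cao, Chen and Liu~\cite{CCL} proved that an instance on a simple graph can be solved in polynomial time if every deletable vertex has exactly three neighbors, all in $F$ (see~\cite{KP} for a short proof).
Our instance takes this form once each edge is subdivided by a new undeletable vertex.
The next lemma justifies the pruning.

\begin{lemma}[\cite{IK}]\label{lem:prune}
An instance with minimum degree at least two and $\sum_{v\in F}(d(v)-2)>kD$ has no solution.
\end{lemma}
\begin{proof}
For any set $S$ of at most $k$ deletable vertices,
\[
2\Bigl(|E|-\sum_{v\in S}d(v)-|V\setminus S|\Bigr)
=\sum_{v\in V\setminus S}(d(v)-2)-\sum_{v\in S}d(v)
\ge\sum_{v\in F}(d(v)-2)-kD>0.
\]
Hence $G-S$ has more edges than vertices.
\end{proof}

The pruning of Imanishi and Iwata tests whether the left-hand side is non-negative for the $k$ deletable vertices of largest degree.
It therefore applies whenever the rule above does, and our bound holds for it too.

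When the algorithm branches on $u$, we have the following properties.
\begin{enumerate}
\item $D\ge4$, and all degrees in $G$ are at least three.
\item $G[U\cup\{u\}]$ is a star without loops or parallel edges, by Rule~2. Thus the contraction gives $d(u')=D+\sum_{v\in U}(d(v)-2)$ and preserves all other degrees.
\item Both new instances have minimum degree at least two. Indeed, by Rules 4 and 5, deleting $u$ takes at most two edges from any vertex, and at most one from a vertex of degree three.
\end{enumerate}

\section{Analysis}\label{sec:analysis}

Let
\[
c:=\Bigl(\frac{13}{7}\Bigr)^2,\qquad a:=\frac9{14},\qquad
\psi(x):=x-\frac43\log_c(1+ax)\quad(x\ge0).
\]
Since $4a/3<1<\ln c$, the derivative of $\psi$ is increasing and lies between $0$ and $1$.
So on $[0,\infty)$ the function $\psi$ is convex and $1$-Lipschitz, and $0\le\psi(x)\le x$.

Call $d(v)-2$ the \emph{excess} of $v$.
For an instance of minimum degree at least two and a number $B>0$, put
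\[
\mu_B(G,F,k):=k-\frac1B\sum_{v\in F}\psi(d(v)-2).
\]
Our measure is $\mu_D$.
Whenever the algorithm branches, the pruning rule has failed, and so $\psi(x)\le x$ gives $\mu_D\ge0$.

\begin{lemma}\label{lem:reduce}
Suppose that all degrees are at least two and that all deletable vertices have degree at most $B$.
Then applying Rules 1--5 exhaustively does not increase $\mu_B$.
\end{lemma}
\begin{proof}
None of these rules increases a degree.
Rule~3 removes a vertex of excess zero and preserves the other degrees.
Rule~4 touches no vertex of $F$, since Rule~2 has priority.
Both rules therefore preserve $\mu_B$, and both keep the minimum degree at least two.

The remaining steps split into phases, each of which removes a vertex $u$ by Rule 2 or 5 and then applies Rule~1 exhaustively.
Removing $u$ lowers the total excess of the other vertices by at most $B$.
Rule~1 never lowers the total excess of the graph, which is $2|E|-2|V|$.
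Thus, if removed vertices are regarded as having excess zero, the vertices other than $u$ lose at most $B$ in total during the phase.
All excesses are non-negative before and after the phase, and none of them has increased.
Hence the vertices of $F$ lose at most $B$ in total, and $\sum_{v\in F}\psi(d(v)-2)$ drops by at most $B$.
The decrease of $k$ by one pays for this.
\end{proof}

Now consider a branching on $u$, and let $uv_1,\dots,uv_D$ be the edges at $u$.
Define $\x=(x_1,\dots,x_D)$ by $x_i:=d(v_i)-2\ge1$ if $v_i\in F$, and $x_i:=0$ otherwise.
We use the convention $\psi(-1):=0$, so that deletable neighbors contribute nothing to the sums below.
With $D$ held fixed, property~2 shows that $\mu_D$ decreases in the two branches by
\begin{align*}
\Delta_1(\x)&:=1-\frac1D\sum_{i=1}^D\bigl(\psi(x_i)-\psi(x_i-1)\bigr),\\
\Delta_2(\x)&:=\frac1D\,\psi\Bigl(D-2+\sum_{i=1}^Dx_i\Bigr)-\frac1D\sum_{i=1}^D\psi(x_i).
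\end{align*}
These formulas define $\Delta_1$ and $\Delta_2$ for every vector $\x$ of non-negative integers of any length $D\ge4$.
We will show that all such vectors satisfy
\begin{equation}\label{eq:branch}
c^{-\Delta_1(\x)}+c^{-\Delta_2(\x)}\le1.
\end{equation}

\subsection{Degree Four}\label{sec:four}

\begin{lemma}\label{lem:four}
Inequality~\eqref{eq:branch} holds for $D=4$.
\end{lemma}
\begin{proof}
Let $\gamma:=c^{-1/4}=\sqrt{7/13}$ and $w(x):=c^{(x-\psi(x))/4}$.
Then $w(x)=(1+ax)^{1/3}$ for $x\ge0$, and $w(-1)=\gamma$.
After multiplication by $\prod_i w(x_i)$, inequality~\eqref{eq:branch} becomes
\begin{equation}\label{eq:w}
\prod_{i=1}^4w(x_i)-\prod_{i=1}^4w(x_i-1)\ \ge\ \gamma^2\,w\Bigl(2+\sum_{i=1}^4x_i\Bigr).
\end{equation}

Assume $x_1\ge\dots\ge x_4$, let $f$ be the number of positive entries, and let $m:=\max(x_4,1)$.
We compare $\x$ with the vector in which every positive entry is lowered to $m$.
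Put $p:=w(m)$, $q:=w(m-1)$, and
\[
L:=p^f-\gamma^{4-f}q^f,\qquad
M:=p^{f-3}-\gamma^{4-f}q^{f-3},\qquad
Y:=1+a(2+fm).
\]
We check below that
\begin{equation}\label{eq:base}
L^3\ge\gamma^6Y\qquad\text{and}\qquad L^2M\ge\gamma^6.
\end{equation}
In particular, $L$ and $M$ are positive.

To deduce~\eqref{eq:w}, let $t_i:=a\max(x_i-m,0)$, which vanishes for $i>f$ and for $i=4$.
For $i\le f$ we have $w(x_i)^3=p^3+t_i$ and $w(x_i-1)^3=q^3+t_i$.
The two products in~\eqref{eq:w} are therefore $(P_1P_2P_3)^{1/3}$ and $(Q_1Q_2Q_3)^{1/3}$, where
\[
P_i:=p^f(1+t_i/p^3),\qquad Q_i:=\gamma^{4-f}q^f(1+t_i/q^3).
\]
Note that $P_i-Q_i=L+Mt_i>0$.
By H\"older's inequality the geometric mean is superadditive, so
\begin{align*}
(P_1P_2P_3)^{1/3}-(Q_1Q_2Q_3)^{1/3}
&\ge\prod_{i=1}^3(L+Mt_i)^{1/3}\\
&\ge\bigl(L^3+L^2M(t_1+t_2+t_3)\bigr)^{1/3}
\ge\gamma^2(Y+t_1+t_2+t_3)^{1/3}.
\end{align*}
The last expression is the right-hand side of~\eqref{eq:w}.
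It remains to check~\eqref{eq:base}, where $\gamma^6=343/2197<0.1562$.

When $f=4$, we have $L=p^4-q^4$, $M=p-q$, and $p^3-q^3=a$.
H\"older's inequality $\bigl(\int_q^p z^2\,dz\bigr)^3\le\bigl(\int_q^p z^3\,dz\bigr)^2\int_q^p dz$ gives
\[
L^2M\ge\frac{16}{27}a^3=\frac{54}{343}>0.157>\gamma^6.
\]
Since $p>q\ge1$, both $p-q$ and $p^2-q^2$ are at most $p^3-q^3=a$. Hence
\[
\frac LM=2(p^3+q^3)-(p-q)(p^2-q^2)\ge4+4am-2a-a^2=Y+\frac3{196}.
\]
Multiplying the two bounds gives $L^3\ge\gamma^6Y$.

When $f\le3$, we have $m=q=1$ and $p^3=23/14$, so no variable is left.
We have $1.179<p<1.18$, and $\gamma,\gamma^2,\gamma^3,\gamma^4$ are less than $0.734$, $0.539$, $0.396$, $0.29$, respectively.
Together with $\gamma^6Y=49(32+9f)/4394$, these give the following bounds.
\[
\begin{array}{c|r|r|l|l}
f&\multicolumn{1}{c|}{L}&\multicolumn{1}{c|}{M}&\multicolumn{1}{c|}{L^3}&\multicolumn{1}{c}{L^2M}\\\hline
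0&1-\gamma^4>0.71&p^{-3}-\gamma^4>0.31&{}>0.357>\gamma^6Y&{}>0.1562\\
1&p-\gamma^3>0.78&p^{-2}-\gamma^3>0.32&{}>0.47>\gamma^6Y&{}>0.19\\
2&p^2-\gamma^2>0.85&p^{-1}-\gamma^2>0.30&{}>0.61>\gamma^6Y&{}>0.21\\
3&p^3-\gamma>0.90&1-\gamma>0.26&{}>0.72>\gamma^6Y&{}>0.21
\end{array}
\]
Thus~\eqref{eq:base} holds in every case.
\end{proof}

\subsection{Higher Degrees}\label{sec:general}

\begin{lemma}\label{lem:general}
Inequality~\eqref{eq:branch} holds for every $D\ge4$.
\end{lemma}
\begin{proof}
Choose a four-element set $I\subseteq\{1,\dots,D\}$ uniformly at random, and let $\x_I:=(x_i)_{i\in I}$.
Each index belongs to $I$ with probability $4/D$, so $\E[\Delta_1(\x_I)]=\Delta_1(\x)$.

For the second branch, let $s:=D-2+\sum_{i=1}^Dx_i$ and $s_I:=2+\sum_{i\in I}x_i$.
Since $D\ge4$, we have $s_I\le s$ and $\E[s_I]=2+\frac4D\sum_ix_i\le\frac4Ds$.
Convexity and $\psi(0)=0$ give $\psi(s_I)\le\frac{s_I}{s}\psi(s)$, and hence $\frac14\E[\psi(s_I)]\le\frac1D\psi(s)$.
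It follows that $\E[\Delta_2(\x_I)]\le\Delta_2(\x)$.
By Jensen's inequality and Lemma~\ref{lem:four},
\[
c^{-\Delta_1(\x)}+c^{-\Delta_2(\x)}\le\E\bigl[c^{-\Delta_1(\x_I)}+c^{-\Delta_2(\x_I)}\bigr]\le1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the tree formed by the recursive calls that reach the branching rule.
Label each node with the value of $\mu_D$ at the moment of branching.
All labels are non-negative, and the root has label at most $k$.

If a node has label $\mu$, then a child in branch $j$ has label at most $\mu-\Delta_j(\x)$.
Indeed, with $D$ held at the parent's value, this follows from property~3 and Lemma~\ref{lem:reduce}.
The child's own value of $D$ is no larger, and lowering $D$ cannot increase $\mu_D$ because $\psi\ge0$.
By Lemma~\ref{lem:general} and induction from the leaves, the subtree of a node with label $\mu$ has at most $c^\mu$ leaves.
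Each branching reduces the number of deletable vertices, so the whole tree has at most $nc^k$ nodes.
Every node makes two calls, and each call does polynomial work.
The running time is therefore $O^*(c^k)$.

For the second statement, a simple graph with a solution has at most $(k+1)n$ edges, so denser inputs can be rejected.
Iwata's kernel~\cite{Iwata} computes, in $O(k^4|E|)$ time, an equivalent instance with $O(k^2)$ vertices and edges and with parameter at most $k$.
The total time is $O(k^5n)+c^kk^{O(1)}$, which is $O(3.45^kn)$ because $c<3.45$.
\end{proof}

\end{document}
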